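\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newenvironment{proof}{\noindent \textbf{{Proof.}} \sf}{}
\def\qed{\hfill $\diamond$ \bigskip}

\def\HH{\mathsf{HH}}
\def\Aut{\mathsf{Aut}}
\def\Inn{\mathsf{Inn}}
\def\Out{\mathsf{Out}}
\def\Lie{\mathsf{Lie}}
\def\GL{\mathsf{GL}}
\def\End{\mathsf{End}}
\def\Sym{\mathsf{Sym}}
\def\ad{\mathsf{ad}}
\def\dim{\mathsf{dim}}
\def\Gm{\mathbb{G}_{\mathsf m}}
\def\g{\mathfrak g}

\begin{document}
\sf

\title{The Lie algebras which occur as the first Hochschild cohomology of a bound quiver algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Lie algebras are isomorphic to the first Hochschild cohomology of a finite dimensional algebra. Over a field of characteristic zero they are exactly the algebraic ones, while in positive characteristic every finite dimensional restricted Lie algebra occurs. To this end we prove that every affine group scheme of finite type is the group scheme of outer automorphisms of an algebra of global dimension two, and also of a symmetric algebra. Over an algebraically closed field, the same Lie algebras occur for local Frobenius algebras.
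\end{abstract}

\section{\sf Introduction}

Let $A$ be a finite dimensional algebra over a field $k$. Its derivations modulo the inner ones form the Lie algebra $\HH^1(A)$, which is restricted if $k$ has positive characteristic. This is the Lie algebra of the group scheme $\Out(A)$ of outer automorphisms. Derived equivalences preserve it by a result of B. Keller \cite{KELLER}; see \cite{HUISGENSAORIN,ROUQUIER} for the identity component of the group. A basic question about this invariant is which values it can take.

The Lie algebra is known for many families, for instance for monomial, toupie and gentle algebras, see \cite{STRAMETZ,ALS,CSS}. In characteristic zero, the simple factors which appear there are of type $\mathsf A$. For algebras which are not wild, F. Eisele and T. Raedschelders \cite{EISELERAEDSCHELDERS} showed that only $\mathsf{sl}_2$ can appear, see also \cite{RSS}. In positive characteristic, M. Linckelmann and L. Rubio y Degrassi \cite{LINCKELMANNRUBIO} proved that if a block of a finite group has one simple module and its $\HH^1$ is simple, then the latter is a Jacobson--Witt algebra. For recent work on blocks see \cite{ABR,LINCKELMANNWANG}. C. Cibils, M. Lanzilotta, E. N. Marcos, S. Schroll and A. Solotar \cite{CLMSS} computed how the dimension of $\HH^1$ changes when arrows are added to the quiver. They also pointed out that relative cohomology provides a Lie subalgebra, and that this subalgebra may have no complementary ideal.

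In this paper we answer the question over an arbitrary field. We prove that every affine group scheme of finite type, smooth or not and connected or not, is isomorphic to $\Out(A)$ for a bound quiver algebra $A$. One can choose $A$ without oriented cycles and of global dimension two, or one can choose it symmetric, see Theorem \ref{main}. It follows that in characteristic zero a Lie algebra occurs as $\HH^1$ if and only if it is algebraic, and that in positive characteristic all finite dimensional restricted Lie algebras occur, see Corollary \ref{classification}. In particular, the existence of a symmetrizing form places no restriction on the Lie algebra. We also show that the Lie algebra of any closed subgroup is obtained from relative cohomology, see Corollary \ref{relative}.

The closest earlier results that we know concern other kinds of objects. N. Gordeev and V. Popov \cite{GORDEEVPOPOV} realized linear algebraic groups as automorphism groups of simple non-associative algebras, and M. Florence \cite{FLORENCE} realized them as automorphism groups of smooth projective varieties. As in those works, the starting point is Chevalley's description of a group as the stabilizer of a subspace. Such a subspace is easily turned into a space of relations. The difficulty is that the resulting algebra has further automorphisms: those which come from gradings, and those which add longer paths to the arrows. Our constructions remove both kinds, also infinitesimally, while keeping the given group.

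The last section deals with local algebras, where every path is parallel to every arrow. We show in Theorem \ref{local} that the same Lie algebras occur for local Frobenius algebras. There we need $k$ to contain roots of unity of large order, and we determine the Lie algebra only, not the whole group scheme.

Throughout, a \emph{group scheme} is an affine group scheme of finite type over $k$, and $R$ denotes an arbitrary commutative $k$-algebra. Algebras are finite dimensional, except for path algebras and algebras of functions. For standard facts on group schemes we refer to \cite{DEMAZUREGABRIEL,WATERHOUSE}.

\section{\sf Outer automorphisms}\label{Outer}

Let $A$ be an algebra. The $R$-points of the group scheme $\Aut(A)$ are the automorphisms of the $R$-algebra $A\otimes R$. Conjugation defines a morphism from the group scheme $A^\times$ of units to $\Aut(A)$. Its image $\Inn(A)$ is a closed normal subgroup, and we put $\Out(A)=\Aut(A)/\Inn(A)$. The following is well known.

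\begin{prop}\label{lie}
The Lie algebra of $\Out(A)$ is $\HH^1(A)$. In characteristic $p>0$ this holds as restricted Lie algebras.
\end{prop}
\begin{proof}
The Lie algebra of $\Aut(A)$ consists of the derivations, and its $p$-map is the $p$-th power. The kernel of $A^\times\to\Aut(A)$ is the group scheme of units of the center $ZA$. Both unit groups are smooth, since they are open in affine spaces. Hence $\Inn(A)$ is smooth, and its Lie algebra is $A/ZA$, the space of inner derivations. Finally, an exact sequence of group schemes with smooth kernel induces an exact sequence of Lie algebras.\qed
\end{proof}

It will be convenient to draw a family of parallel arrows as a single arrow. Thus we consider a finite quiver $Q$ in which each arrow $a$ \emph{carries} a non-zero finite dimensional vector space $V_a$. If no space is specified, then $V_a=ka$. Paths are composed from right to left. For a path $\gamma=a_n\cdots a_1$ we put
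$$\Lambda_\gamma=V_{a_n}\otimes\cdots\otimes V_{a_1},$$
and for a vertex $x$ we put $\Lambda_x=kx$. Then $\Lambda=\bigoplus_\gamma\Lambda_\gamma$ is the path algebra of the quiver which has $\dim_kV_a$ arrows in place of $a$. An ideal $I$ is \emph{admissible} if it contains all sufficiently long paths and lies in the span of the paths of length at least two. In this case $A=\Lambda/I$ is a \emph{bound quiver algebra}, and we write $J$ for its radical.

The group $\prod_a\GL(V_a)$ acts on $\Lambda$. Let $N$ be the stabilizer of $I$. Here and below, the \emph{stabilizer} of a subspace $L$ is the subgroup scheme whose $R$-points map $L\otimes R$ onto itself. Let $T\subset N$ be the image of $\Gm^{Q_0}$, where $(\mu_x)$ acts on the space of an arrow $x\to y$ by the scalar $\mu_y\mu_x^{-1}$.

The next result is a scheme-theoretic form of the usual reduction to automorphisms which fix the vertices, compare \cite{GUILSAORIN}.

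\begin{prop}\label{reduction}
Let $A=\Lambda/I$ be a bound quiver algebra, where $Q$ has neither loops nor multiple arrows. Suppose that
\begin{enumerate}
\item the identity is the only automorphism of $Q$,
\item $yAx=V_a$ for each arrow $a:x\to y$,
\item $xJx$ is annihilated by $J$ on both sides, for each vertex $x$.
\end{enumerate}
Then $\Out(A)\simeq N/T$.
\end{prop}
\begin{proof}
By the second hypothesis, $N$ is the subgroup of $\Aut(A)$ which fixes the vertices.

Let $\psi$ be an automorphism of $A\otimes R$, and put $u=\sum_{x\in Q_0}\psi(x)x$. Then $\psi(x)u=ux$ for each vertex $x$. Let $\kappa$ be a residue field of $R$. The induced automorphism of $A\otimes\kappa$ preserves the radical $J\otimes\kappa$. It permutes the vertices modulo the radical, and this permutation preserves the dimensions of the spaces $y(J/J^2)x$. By the first hypothesis it is trivial, so $u\equiv1$ modulo $J\otimes\kappa$. Thus $u$ is invertible over every residue field, hence it is invertible. Therefore $\psi$ is the composite of an element of $N(R)$ with conjugation by $u$, and $N\to\Out(A)$ is a quotient map.

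An element of the kernel is, locally for the flat topology, conjugation by a unit which commutes with the vertices. Such a unit has the form $(\sum\mu_xx)(1+z)$ with $z\in\bigoplus_x xJx\otimes R$. By the third hypothesis $z$ is central. Hence the kernel is $T$.\qed
\end{proof}

\section{\sf Tensors and linear forms}\label{Tensors}

In this section we encode a group scheme by a subspace of one tensor power, and we recall how a linear form on paths defines a Frobenius algebra.

Let $G$ be a group scheme. Choose a non-zero faithful finite dimensional representation $V_0$, and put $V=V_0\oplus k$, where $G$ acts trivially on $k$. The projection $\varphi:V\to k$ is $G$-invariant. The morphism
$$G\times\Gm\to\GL(V),\qquad (g,\mu)\mapsto\mu g$$
has trivial kernel, so it identifies $G\times \Gm$ with a closed subgroup $H$. Note that $H\neq\GL(V)$, since $H$ preserves $V_0$. The first half of the next proof is Chevalley's argument, see \cite[16.1]{WATERHOUSE}.

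\begin{prop}\label{stabilizer}
There exist $d\geq3$ and a proper subspace $L_0$ of $V^{\otimes(d-1)}$ such that $H$ is the stabilizer in $\GL(V)$ of
$$L=V\otimes L_0\subset V^{\otimes d}.$$
\end{prop}
\begin{proof}
Let $n=\dim_kV\geq2$. Let $P=\bigoplus P_r$ be the algebra of polynomial functions on $\End(V)$, with the action $(gf)(x)=f(xg)$ of $\GL(V)$. Let $\mathfrak a$ be the kernel of the restriction map from $P$ to the algebra of functions on $H$. This ideal is stable under $H$, hence it is graded.

Choose $r\geq1$ such that $\mathfrak a$ is generated in degrees at most $r$. The elements of $P_1$ generate the unit ideal on $\GL(V)$, so $\mathfrak a_r$ generates the ideal of $H$ in $\GL(V)$. If $g\in\GL(V)(R)$ stabilizes $\mathfrak a_r\otimes R$, then $f(g)=(gf)(1)=0$ for all $f\in\mathfrak a_r$, and so $g\in H(R)$. Thus $H$ is the stabilizer of $\mathfrak a_r\subset P_r$.

The stabilizer of a subspace does not change if we take its inverse image under an equivariant surjection, or its image under an equivariant injection, or its tensor product with a non-zero representation. As a representation, $P_1$ is a sum of $n$ copies of $V$. So there is an equivariant surjection $V^{\otimes r}\otimes k^{n^r}\to P_r$, with trivial action on the second factor. Hence $H$ is the stabilizer of a subspace of $V^{\otimes r}\otimes k^{n^r}$.

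Let $v_1,\dots,v_n$ be a basis of $V$, and let
$$\omega=\sum_{\sigma}\mathsf{sgn}(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}.$$
Consider $\omega\otimes\omega$, and the tensor obtained from it by exchanging the factors in positions $n$ and $n+1$. Both are non-zero, and $(v_1\otimes\cdots\otimes v_n)^{\otimes2}$ occurs only in the first one. So they span a plane, on which $\GL(V)$ acts by $\det^2$. Choose $j$ with $2^j\geq n^r$. The $j$-th tensor power of this plane gives an equivariant injection
$$V^{\otimes r}\otimes k^{n^r}\otimes{\det}^{2j}\longrightarrow V^{\otimes(r+2nj)}.$$
We obtain a subspace $L_0$ of $V^{\otimes(r+2nj)}$ with stabilizer $H$. It is proper because $H\neq\GL(V)$, and $V\otimes L_0$ has the same stabilizer.\qed
\end{proof}

\begin{lemm}\label{diagonal}
Let $V$ be a vector space of finite dimension at least two, let $d\geq2$, and let $K$ be the kernel of $V^{\otimes d}\to\Sym^dV$. Let $g_1,\dots,g_d\in\GL(V)(R)$. Then $g_1\otimes\cdots\otimes g_d$ stabilizes $K\otimes R$ if and only if each $g_i$ is a multiple of $g_1$ by a unit of $R$.
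\end{lemm}
\begin{proof}
The condition is clearly sufficient. For the converse fix $i<d$, and let $v,w\in V\otimes R$. Consider the element of $K\otimes R$ which has
$$g_i^{-1}v\otimes g_i^{-1}w-g_i^{-1}w\otimes g_i^{-1}v$$
in positions $i$ and $i+1$, and $g_j^{-1}v_1$ in each other position $j$. Put $h=g_{i+1}g_i^{-1}$. In the polynomial ring $R[v_1,\dots,v_n]$ we get
$$v_1^{d-2}\big(v\,h(w)-w\,h(v)\big)=0.$$
Hence $v_r\,h(v_s)=v_s\,h(v_r)$ for all $r\neq s$. Comparing monomials shows that $h$ is a scalar.\qed
\end{proof}

Let $\lambda$ be a linear form on a path algebra $\Lambda$. Its \emph{support} is the set of paths $\gamma$ with $\lambda(\Lambda_\gamma)\neq0$. We put
$$I_\lambda=\{u\in\Lambda\mid\lambda(u\Lambda)=0\}.$$
The following construction is classical, see \cite{DUBOISVIOLETTE} for homogeneous forms. For our purpose it is essential to allow forms which are not homogeneous.

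\begin{lemm}\label{form}
Let $\lambda\neq0$ have finite support, and let $\nu$ be an automorphism of $\Lambda$ such that $\lambda(uv)=\lambda(v\nu(u))$ for all $u,v$. Then $I_\lambda$ is a two-sided ideal which is stable under $\nu$, and $\lambda$ induces a Frobenius form on $\Lambda/I_\lambda$. If $\nu$ is the identity, this algebra is symmetric. Moreover $\Lambda_\gamma\subset I_\lambda$, unless $\gamma$ is a subpath of a path of the support.
\end{lemm}
\begin{proof}
Since $\lambda(vu)=\lambda(u\nu(v))$, the right ideal $I_\lambda$ coincides with the left ideal $\{u\mid\lambda(\Lambda u)=0\}$. Taking $v=1$ in the hypothesis gives $\lambda\nu=\lambda$, so $\nu(I_\lambda)=I_\lambda$. The last assertion follows from the definition, and it shows that the quotient is finite dimensional. The bilinear form $\lambda(uv)$ is non-degenerate on the quotient by construction.\qed
\end{proof}

\section{\sf First Hochschild cohomology}\label{First}

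In this section $k$ is an arbitrary field.

\begin{theo}\label{main}
Let $G$ be an affine group scheme of finite type over $k$. There exist connected bound quiver algebras $B$ and $S$ such that
$$\Out(B)\simeq G\simeq\Out(S),$$
where $B$ has no oriented cycles and has global dimension two, and $S$ is symmetric and not semisimple.

The isomorphisms are induced by actions of $G$ on $B$ and on $S$ which fix the vertices. Any given finite dimensional representation of $G$ can be arranged to be a subrepresentation of the space of arrows between two vertices.
\end{theo}

We postpone the proof in order to draw three consequences and to give two examples.

\begin{coro}\label{classification}
For a finite dimensional Lie algebra $\g$ the following are equivalent:
\begin{enumerate}
\item $\g\simeq\HH^1(A)$ for a finite dimensional algebra $A$,
\item $\g\simeq\HH^1(B)$ for a connected bound quiver algebra $B$ of global dimension two,
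\item $\g\simeq\HH^1(S)$ for a connected symmetric bound quiver algebra $S$,
\item $\g$ is the Lie algebra of a group scheme.
\end{enumerate}
In characteristic zero these conditions mean that $\g$ is algebraic. In characteristic $p>0$ they mean that $(\ad\, x)^p$ is an inner derivation for every $x\in\g$. In that case, each $p$-map on $\g$ is realized by such algebras $B$ and $S$.
\end{coro}
\begin{proof}
The equivalences follow from Proposition \ref{lie} and Theorem \ref{main}. In characteristic zero, group schemes are linear algebraic groups. In characteristic $p$, the Lie algebra of a group scheme is restricted, and every finite dimensional restricted Lie algebra is the Lie algebra of a finite group scheme of height at most one \cite[II, \S7, no.\,4]{DEMAZUREGABRIEL}. The criterion for the existence of a $p$-map is \cite[V.7, Theorem 11]{JACOBSON}.\qed
\end{proof}

For a subalgebra $C\subset B$, the relative cohomology $\mathsf H^1(B|C,B)$ is the kernel of the restriction map $\HH^1(B)\to\mathsf H^1(C,B)$, see \cite[Proposition 3.3]{CLMSS}.

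\begin{coro}\label{relative}
Let $G'$ be a closed subgroup of a group scheme $G$. There exist a bound quiver algebra $B$ and a hereditary subalgebra $C$ such that the inclusion
$$\mathsf H^1(B|C,B)\subset\HH^1(B)$$
is isomorphic to $\Lie\,G'\subset\Lie\,G$.
\end{coro}
\begin{proof}
By Chevalley's theorem \cite[16.1]{WATERHOUSE}, $G'$ is the stabilizer of a line $kv$ in a representation of $G$. Choose $B$ as in Theorem \ref{main}, with this representation inside a space of arrows. Let $C$ be spanned by $v$ and the vertices.

An element $\xi\in\Lie\,G$ acts on $B$ as a derivation which vanishes on the vertices. Only the linear combinations of vertices commute with all the vertices, and their commutators with $v$ fill the line $kv$. Hence the restriction of $\xi$ to $C$ is inner if and only if $\xi v\in kv$, that is $\xi\in\Lie\,G'$.\qed
\end{proof}

A class in $\HH^1(A)$ is \emph{integrable} if it contains the coefficient of $t$ of a $k[[t]]$-algebra automorphism of $A[[t]]$ which is the identity modulo $t$.

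\begin{coro}
Let $k$ have positive characteristic, and let $G$ be a smooth group scheme. There exist symmetric algebras $S$ and $S'$ whose restricted Lie algebras $\HH^1$ are both isomorphic to $\Lie\,G$, such that every class is integrable for $S$, while only the zero class is integrable for $S'$.
\end{coro}
\begin{proof}
Apply Theorem \ref{main} to $G$ and to its first Frobenius kernel, which has the same Lie algebra. Every tangent vector of $G$ at the identity extends to a $k[[t]]$-point, which acts on $S[[t]]$. The Frobenius kernel has no non-trivial $k[[t]]$-point.\qed
\end{proof}

\begin{exam}
Over $\mathbb C$ all semisimple Lie algebras and all nilpotent Lie algebras occur. On the other hand, consider the Lie algebra with basis $h,x,y$ and brackets
$$[h,x]=x,\qquad[h,y]=\sqrt2\,y,\qquad[x,y]=0.$$
It is not algebraic, so it is not the first Hochschild cohomology of any finite dimensional algebra.
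\end{exam}

\begin{exam}
In positive characteristic, the restricted simple Lie algebras of classical, special, Hamiltonian, contact and Melikian type all occur for symmetric algebras. A simple Lie algebra which admits no $p$-map occurs for no algebra.
\end{exam}

Theorem \ref{main} will follow from two constructions. For both we fix a vector space $V$ of finite dimension at least two, an integer $d\geq2$, and a proper subspace $L\subset V^{\otimes d}$. We denote by $H$ the stabilizer of $L$ in $\GL(V)$, and by $K$ the subspace of Lemma \ref{diagonal}.

Let $Q$ be the tree formed by the three paths
$$d\stackrel{a_d}{\longrightarrow}\cdots\stackrel{a_2}{\longrightarrow}1\stackrel{a_1}{\longrightarrow}0,\qquad
0\stackrel{b}{\longrightarrow}e,\qquad
0\stackrel{b'}{\longrightarrow}f'\stackrel{b''}{\longrightarrow}f,$$
where each $a_i$ carries $V$. Put $\pi=a_1\cdots a_d$, so that $\Lambda_\pi=V^{\otimes d}$. The subspace $I=bL\oplus b''b'K$ is an admissible ideal, and we set $B=\Lambda/I$.

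\begin{prop}\label{B}
The algebra $B$ has global dimension two, and $\Out(B)\simeq H/\Gm$.
\end{prop}
\begin{proof}
All the relations start at the source $d$. So $B$ is a one-point extension of a hereditary algebra, and its global dimension is at most two. It is equal to two because $I\neq0$.

Proposition \ref{reduction} applies, since $Q$ is a tree without non-trivial automorphisms. A point of $N$ consists of three arbitrary units, for $b$, $b'$ and $b''$, and of elements $g_1,\dots,g_d$ of $\GL(V)$ whose tensor product stabilizes $K$ and $L$. By Lemma \ref{diagonal}, this means that the $g_i$ are scalar multiples of $g_1$ and that $g_1$ belongs to $H$. The class of $g_1$ therefore defines a quotient map $N\to H/\Gm$. Its kernel consists of all families of invertible scalars on the arrows. This is $T$, because $Q$ is a tree.\qed
\end{proof}

The trivial extension of $B$ is symmetric, but its grading gives additional outer automorphisms. We will remove them by means of five cycles: two of them taken together use the same arrows as the other three.

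We enlarge $Q$ to a quiver $\widehat Q$ in two steps. First we add arrows $c:e\to d$ and $c':f\to d$, which carry the dual spaces
$$Y=(V^{\otimes d}/L)^*\quad\mbox{and}\quad Y'=(V^{\otimes d}/K)^*.$$
Next we put $s_1=0$ and we add two vertices $s_2$ and $s_3$. For each $i\neq j$ we add a path $\pi_{ij}$ from $s_j$ to $s_i$, with new arrows and new interior vertices. We give these six paths the lengths $4,5,\dots,9$, in any order. Consider the seven cycles
$$cb\pi,\qquad c'b''b'\pi,$$
$$\pi_{12}\pi_{21},\qquad\pi_{13}\pi_{31},\qquad\pi_{23}\pi_{32},\qquad\pi_{12}\pi_{23}\pi_{31},\qquad\pi_{13}\pi_{32}\pi_{21}.$$
None of them passes twice through a vertex, and every arrow lies on one of them. The first six form a basis of the first integral homology group of the underlying graph of $\widehat Q$.

Let now $\Lambda$ be the path algebra of $\widehat Q$. We define a linear form $\lambda$ on the first two cycles by
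$$\lambda(ybu)=y(u),\qquad\lambda(y'b''b'u)=y'(u)$$
for $y\in Y$, $y'\in Y'$ and $u\in V^{\otimes d}$. On each of the other five cycles it takes the value $1$. We extend $\lambda$ to the rotations of the seven cycles by the rule $\lambda(uv)=\lambda(vu)$, and by zero on all other paths. By Lemma \ref{form}, the algebra $S=\Lambda/I_\lambda$ is symmetric.

For a vertex $x$, let $C_x$ be the sum of the spaces $\Lambda_\gamma$, where $\gamma$ runs over the paths of the support which start at $x$.

\begin{lemm}\label{hypotheses}
The ideal $I_\lambda$ is admissible, and $C_x\cap I_\lambda$ is the kernel of $\lambda$ on $C_x$. The algebra $S$ satisfies the hypotheses of Proposition \ref{reduction}.
\end{lemm}
\begin{proof}
Call a vertex \emph{branching} if it has more than one incoming or more than one outgoing arrow in $\widehat Q$. The branching vertices are $s_1,s_2,s_3$ and $d$. They cut $\widehat Q$ into the paths $\pi$, $cb$, $c'b''b'$ and $\pi_{ij}$, all of length at least two. An automorphism of $\widehat Q$ fixes $s_1$, the only vertex with four outgoing arrows. Among the paths just listed, those with a common source have different lengths. Since every vertex can be reached from $s_1$, the automorphism is the identity.

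Let $a:x\to y$ be an arrow. One of its ends is not branching, so a cycle which passes through both $x$ and $y$ contains $a$. Hence $a$ is the only path from $x$ to $y$ which is a subpath of a path of the support. All other paths from $x$ to $y$ lie in $I_\lambda$.

Moreover $V_a\cap I_\lambda=0$. For $c$ and $c'$ this holds by the definition of $Y$ and $Y'$. For $a_i$ it follows from the second cycle, since a product of non-zero vectors is non-zero in $\Sym^dV$. For the remaining arrows it holds because $\lambda$ is non-zero on each of the seven cycles. This proves the second hypothesis.

Finally, $x\Lambda x$ is the direct sum of $kx$, of $C_x$, and of spaces $\Lambda_\gamma$ contained in $I_\lambda$. No path of the support is a proper subpath of another one. So the products of $C_x$ with arrows, on either side, lie in $I_\lambda$. This gives the third hypothesis, and the description of $C_x\cap I_\lambda$. If $\mu x+u\in I_\lambda$ with $u\in C_x$, then $\mu\lambda(C_x)=0$, so $\mu=0$. Together with the previous paragraphs, this shows that $I_\lambda$ is admissible.\qed
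\end{proof}

\begin{prop}\label{S}
We have $\Out(S)\simeq H/\Gm$.
\end{prop}
\begin{proof}
Let $g\in N(R)$. It preserves $C_x\otimes R$ and, by Lemma \ref{hypotheses}, the kernel of $\lambda$ on this module. So there is a unit $\mu_x$ such that $\lambda g=\mu_x\lambda$ on $C_x\otimes R$. Both $\lambda$ and $\lambda g$ are invariant under rotation. Hence $\mu_x=\mu_y$ whenever $x$ and $y$ lie on a common cycle of the support. It follows that $\lambda g=\mu\lambda$ for a single unit $\mu$.

Let $\rho$ be the product of the six scalars by which $g$ acts on the paths $\pi_{ij}$. The three cycles $\pi_{ij}\pi_{ji}$ give $\rho=\mu^3$, while the last two cycles give $\rho=\mu^2$. Therefore $\mu=1$ and $\lambda g=\lambda$. Conversely, if $\lambda g=\lambda$, then $g$ preserves $I_\lambda\otimes R$, which is the radical of the bilinear form on $\Lambda\otimes R$. Thus $N$ is the subgroup of $\prod_a\GL(V_a)$ which fixes $\lambda$.

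Write $g_i$ for the component of $g$ at $a_i$. On the first cycle, the equation $\lambda g=\lambda$ says that $g_1\otimes\cdots\otimes g_d$ stabilizes $L$, and that $g$ acts on $Y$ by the inverse transpose of its action on $bV^{\otimes d}/bL$. On the second cycle it says the same for $K$ and $Y'$. By Lemma \ref{diagonal}, the class of $g_1$ again defines a quotient map $N\to H/\Gm$.

The kernel consists of the families of invertible scalars on the arrows of $\widehat Q$ whose product along each of the seven cycles is $1$. These cycles generate the first homology group of the graph, so the kernel is $T$. The result follows from Proposition \ref{reduction}.\qed
\end{proof}

It remains to assemble the proof of Theorem \ref{main}.

\medskip
\begin{proof}
Choose a faithful representation $V_0$ of $G$ which contains the given representation. Let $V$ and $L$ be as in Proposition \ref{stabilizer}, so that $H=G\times\Gm$. By Propositions \ref{B} and \ref{S}, both $\Out(B)$ and $\Out(S)$ are isomorphic to $G$. The isomorphisms are induced by letting $G$ act naturally on each copy of $V$ and on $Y$ and $Y'$, and trivially on the other arrows.\qed
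\end{proof}

\section{\sf Local algebras}\label{Local}

In a local algebra there are no vertices to prevent a derivation from sending an arrow to a longer path. In this section a Nakayama automorphism of large finite order takes over this role.

\begin{theo}\label{local}
Suppose that $k$ contains roots of unity of arbitrarily large order, for instance that $k$ is algebraically closed. For every group scheme $G$ there exists a local Frobenius bound quiver algebra $A\neq k$ such that
$$\HH^1(A)\simeq\Lie\,G.$$
In positive characteristic this is an isomorphism of restricted Lie algebras.
\end{theo}

\begin{rema}
The algebra cannot in general be both local and symmetric. Indeed, let $A=k\oplus J$ be symmetric, with $J\neq0$. A non-zero linear map from $A$ to its socle which vanishes on $k\oplus J^2$ is a derivation. It is not inner, since a symmetrizing form vanishes on commutators but not on the socle. So $\HH^1(A)\neq0$, see \cite{BKL}.
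\end{rema}

Let $V$, $\varphi$, $d$ and $L$ be as in Proposition \ref{stabilizer}, and let $Y=(V^{\otimes d}/L)^*$. Choose a root of unity $q\in k$ of order $m\geq d+2$. Then $m\geq5$, and $m$ is invertible in $k$.

We consider the quiver with one vertex and with loops, called \emph{letters}, which we denote by
$$V,\quad Y,\quad a,\quad z_j\ \ (j\in\mathbb Z/2m\mathbb Z).$$
The first two carry the spaces of the same name. Paths are called \emph{words}. The path algebra $\Lambda$ is the tensor algebra of
$$X=V\oplus Y\oplus ka\oplus\bigoplus_jkz_j.$$
Let $\nu$ be the automorphism of $\Lambda$ which multiplies $X$ by $q$. For $y\in Y$, $u\in V^{\otimes d}$, $v\in V$ and all $j$ we put
$$\lambda(yua^{m-d-1})=y(u),\qquad\lambda(va^{m-1})=\varphi(v),$$
$$\lambda(z_ja^{m-1})=1,\qquad\lambda(z_1^2a^{m-2})=1,\qquad\lambda(z_1z_2\cdots z_{2m})=1.$$
The rotations of these words are pairwise different, and their lengths are $m$ or $2m$. Hence we can extend $\lambda$ to the rotations by the rule $\lambda(uv)=\lambda(v\nu(u))$. We extend it by zero on all other words. By Lemma \ref{form}, $A=\Lambda/I_\lambda$ is a local Frobenius algebra. The group $G$ acts on $V$ and $Y$, and trivially on the other letters. It fixes $\lambda$, so it acts on $A$.

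A \emph{run} is a word of the form $z_iz_{i+1}\cdots z_{i+r}$. We will use the following two facts repeatedly.
\begin{itemize}
\item A word of the support of length $m$ contains $a$, and at most two of its letters are of the form $z_j$.
\item Let $w$ be a word of length at least $m$. Then $\Lambda_w\subset I_\lambda$, unless $w$ is in the support or is a run of length less than $2m$.
\end{itemize}
For $x\in X$ and a letter $\ell$, we denote by $x_\ell$ the component of $x$ in $\Lambda_\ell$.

\begin{lemm}\label{isolated}
For each letter $\ell$ there is a word $w_\ell$ with the following properties.
\begin{enumerate}
\item If $\ell=z_j$, then $\ell w_\ell$ is a rotation of $z_1\cdots z_{2m}$. Otherwise it is a rotation of $YV^da^{m-d-1}$.
\item If $x\in\Lambda_\ell$ and $\lambda(x\Lambda_{w_\ell})=0$, then $x=0$.
\item Every other word of the support of the same length differs from $\ell w_\ell$ in at least three positions.
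\end{enumerate}
Moreover, the ideal $I_\lambda$ is admissible.
\end{lemm}
\begin{proof}
We take the rotation which starts at the first occurrence of $\ell$. The second property is clear for $z_j$ and for $Y$. It holds for $a$ because $Y\neq0$, and for $V$ because $L=V\otimes L_0$ with $L_0$ proper.

Two different rotations of $z_1\cdots z_{2m}$ differ in every position. Now let $w=YV^da^{m-d-1}$. A word of the support of length $m$ which is not a rotation of $w$ contains no $Y$ and at most one $V$. So it differs from each rotation of $w$ in at least $d\geq3$ positions. If two different rotations of $w$ differed in at most two positions, then one would be obtained from the other by exchanging $Y$ with another letter. This is impossible: after such an exchange, $Y$ is no longer both preceded by $a$ and followed by $V$ in the cyclic order. The third property follows.

The ideal $I_\lambda$ is proper and contains all long words, so it lies in the ideal generated by $X$. It is also stable under $\nu$. Hence it suffices to show that $x=0$ whenever $x+u\in I_\lambda$, where $x\in X$ and $u$ only involves words of length greater than $m$. Let $v\in\Lambda_{w_\ell}$. Each word of $uv$ either has length greater than $2m$, or has length $2m$ and is not a run. So $\lambda(uv)=0$. By the third property $0=\lambda(xv)=\lambda(x_\ell v)$, and by the second one $x_\ell=0$.\qed
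\end{proof}

The next lemma rests on the fact that a Nakayama automorphism acts trivially on Hochschild cohomology, see M. Su\'arez-\'Alvarez \cite{SUAREZALVAREZ}. We include the computation in degree one.

\begin{lemm}\label{nakayama}
Every class in $\HH^1(A)$ contains a derivation which commutes with $\nu$.
\end{lemm}
\begin{proof}
Let $\delta$ be a derivation of $A$, and let $c\in A$ be such that $\lambda(\delta(u))=\lambda(cu)$ for all $u$. Apply this to $uv$ and to $v\nu(u)$. Using the rotation rule we get
\begin{align*}
\lambda(v\,\nu(c)\nu(u))&=\lambda(v\,\nu\delta(u))+\lambda(\delta(v)\nu(u)),\\
\lambda(v\,\nu(u)\nu(c))&=\lambda(v\,\delta\nu(u))+\lambda(\delta(v)\nu(u)).
\end{align*}
The form is non-degenerate, so $\nu\delta\nu^{-1}-\delta$ is the inner derivation given by $\nu(c)$. Therefore $\frac1m\sum_{i=0}^{m-1}\nu^i\delta\nu^{-i}$ has the same class as $\delta$, and it commutes with $\nu$.\qed
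\end{proof}

\begin{lemm}\label{linear}
Every class in $\HH^1(A)$ is induced by a derivation $\delta$ of $\Lambda$ such that $\delta(I_\lambda)\subset I_\lambda$ and $\delta(X)\subset X$.
\end{lemm}
\begin{proof}
For each $j$, we split the run of length $2m$ which starts at $z_j$ into
$$p_j=z_j\cdots z_{j+m}\quad\mbox{and}\quad r_j=z_{j+m+1}\cdots z_{j-1},$$
of lengths $m+1$ and $m-1$. The eigenspace of $\nu$ in $A$ for the eigenvalue $q$ is spanned by $X$ and the $p_j$. By Lemma \ref{nakayama}, the class is induced by a derivation $\delta=\delta_0+\delta_1$ of $\Lambda$ which preserves $I_\lambda$, where
$$\delta_0(X)\subset X\quad\mbox{and}\quad\delta_1(x)=\sum_jc_j(x)p_j\ \mbox{ for }x\in X.$$
Here the $c_j$ are linear forms on $X$.

Consider the inner derivation $x\mapsto xw-wx$ with $w=z_{j+1}\cdots z_{j+m}$. Modulo $I_\lambda$ it sends $z_j$ to $p_j$, it sends $z_{j+m+1}$ to $-p_{j+1}$, and it vanishes on the other letters. After subtracting a combination of these derivations, we may assume that
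$$c_j(z_j)=0\quad\mbox{for all }j.$$

Fix $j$, and let $x\in\Lambda_\ell$ for a letter $\ell\neq z_j$. We will show that $c_j(x)=0$. Consider the following element of length $m$, which is a rotation of $xr_j$:
$$t=z_{j-1}\,x\,z_{j+m+1}\cdots z_{j-2}.$$
Its word is not a run, as its first and third letters show. It is not in the support, since at least $m-1$ of its letters are of the form $z_i$. Hence $t\in I_\lambda$, and $\lambda(\delta(t))=0$. Each word of $\delta_0(t)$ has length $m$ and at least $m-2\geq3$ letters of the form $z_i$. So $\lambda(\delta_0(t))=0$, and therefore $\lambda(\delta_1(t))=0$.

A term of $\delta_1(t)$ is obtained by replacing one letter by some $p_i$. It contributes to $\lambda(\delta_1(t))$ only if the other $m-1$ letters, read cyclically from the next position, form the run $r_i$. There are four cases.
\begin{itemize}
\item If we replace $x$, then $i=j$. The contribution is $c_j(x)$ times a power of $q$.
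\item If we replace $z_{j-1}$, then we need $\ell=z_{j+m}$ and $i=j-1$. The contribution is a multiple of $c_{j-1}(z_{j-1})=0$.
\item If we replace $z_{j+m+1}$, then the remaining word ends with $z_{j-1}\ell$. It is not a run, since $\ell\neq z_j$.
\item Otherwise the remaining word contains $z_{j-1}\,\ell\,z_{j+m+1}$, and it is not a run.
\end{itemize}
Hence $c_j(x)=0$. We conclude that $\delta_1=0$.\qed
\end{proof}

\begin{lemm}\label{letters}
A derivation $\delta$ as in Lemma \ref{linear} preserves $\Lambda_\ell$ for each letter $\ell$.
\end{lemm}
\begin{proof}
Let $\ell'\neq\ell$ be another letter, let $x\in\Lambda_\ell$ and let $v\in\Lambda_{w_{\ell'}}$. By Lemma \ref{isolated} the word $\ell w_{\ell'}$ is not in the support. It has length $m$ or $2m$, and it is not a run. So $xv\in I_\lambda$, and $\lambda(\delta(xv))=0$.

The words of $\delta(xv)$ differ from $\ell'w_{\ell'}$ in at most two positions. Among them, only $\ell'w_{\ell'}$ itself can be in the support. Hence $\lambda(\delta(x)_{\ell'}v)=0$ for all $v$, and so $\delta(x)_{\ell'}=0$.\qed
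\end{proof}

We can now prove Theorem \ref{local}.

\medskip
\begin{proof}
The action of $G$ gives a morphism of Lie algebras $\Lie\,G\to\HH^1(A)$, which is restricted in positive characteristic. Inner derivations act as zero on $J/J^2$. This space is $X$ by Lemma \ref{isolated}, and $\Lie\,G$ acts faithfully on it. So the morphism is injective.

To prove surjectivity, let $\delta$ be as in Lemma \ref{linear}. By Lemma \ref{letters}, it acts on $V$ and on $Y$ by endomorphisms $\xi$ and $\eta$, and there are scalars with $\delta(a)=\alpha a$ and $\delta(z_j)=\beta_jz_j$. Let $C$ be the sum of the spaces $\Lambda_w$ for $w$ in the support. No word of the support is a proper subword of another one, so $C\cap I_\lambda$ is the kernel of $\lambda$ on $C$. Since $\delta$ preserves $C$ and $I_\lambda$, there is a scalar $\mu$ such that $\lambda\delta=\mu\lambda$ on $C$.

The words $z_ja^{m-1}$, $z_1^2a^{m-2}$ and $z_1\cdots z_{2m}$ give
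$$\beta_j+(m-1)\alpha=\mu,\qquad2\beta_1+(m-2)\alpha=\mu,\qquad\sum_j\beta_j=\mu.$$
From the first two equations, $\beta_j=\alpha$ for all $j$ and $\mu=m\alpha$. The third one becomes $2m\alpha=m\alpha$. As $m$ is invertible, $\alpha$, $\mu$ and all the $\beta_j$ are zero.

The words $Va^{m-1}$ and $YV^da^{m-d-1}$ now give
$$\varphi\xi=0\qquad\mbox{and}\qquad\eta(y)(u)+y(\delta(u))=0$$
for all $y\in Y$ and $u\in V^{\otimes d}$. Taking $u\in L$, we see that $\delta(L)\subset L$. By Proposition \ref{stabilizer},
$$\xi\in\Lie\,H=\Lie\,G\oplus k\cdot1_V.$$
The form $\varphi$ is non-zero and $G$-invariant, so $\varphi\xi=0$ forces $\xi\in\Lie\,G$. The second equation says that $\eta$ is the action of $\xi$ on $Y$. Hence $\delta$ is the derivation defined by $\xi$.\qed
\end{proof}

\end{document}
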